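\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
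\newcommand{\TT}{\mathbb{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tD}{\mathtt{D}}
\newcommand{\tS}{\mathtt{S}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Frob}{\mathrm{Frob}}

\begin{document}

\title[Associated points and torsion Hilbert modular classes]{Associated
points and Galois representations for torsion Hilbert modular classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Emerton, Reduzzi and Xiao which
attaches Galois pseudo-representations to the coherent cohomology modulo
$p^m$ of a Hilbert modular variety, for any unramified prime $p$. A lemma on
associated points replaces the Koszul complexes and regular sequences of
earlier proofs, so that no geometric property of the Hasse strata is needed.
\end{abstract}

\maketitle
\tableofcontents

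\section{Introduction}

Torsion Hecke eigenclasses have long been expected to give rise to Galois
representations (cf.\ \cite{Ash}), and the modularity lifting method of
Calegari and Geraghty \cite{CG} takes such representations as an input. For
the coherent cohomology of Hilbert modular varieties they were constructed by
Emerton, Reduzzi and Xiao \cite{ERX}. Boxer \cite{Box} and
Goldring--Koskivirta \cite{GK} then treated Shimura varieties of PEL and Hodge
type, by an argument which is also the simplest one known to us in the Hilbert
case. Pilloni and Stroh \cite{PS}, following Scholze \cite{Sch}, proved an
analogous result for different integral models. The purpose of this paper is
to give a simpler proof of the theorem of \cite{ERX}.

To state it, let $F$ be a totally real field of degree $g>1$ and let $p$ be a
prime unramified in $F$. Let $\cO$ be the ring of integers of a large enough
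finite extension of $\QQ_p$, with uniformizer $\varpi$ and residue field
$\FF$, and put $R_m=\cO/\varpi^m$. Let $\Sh^{\tor}$ be a toroidal
compactification over $\cO$ of the Hilbert modular Shimura variety of level
$\Gamma_{00}(N)$, with boundary $\tD$. Here, as in \cite{ERX}, the integer
$N\geq4$ is prime to $p$ and sufficiently divisible
(cf.\ \ref{ss:compact}). Let $\tS$ be a finite set of places of $F$ containing
those which divide $pN\infty$, and let $G_{F,\tS}$ be the Galois group of $F$
with ramification restricted to $\tS$. The following is Corollary
\ref{c:final}.

\begin{maintheorem}
Let $\kappa$ be a paritious weight, let $i\geq0$ and $m\geq1$, and let $\TT$
be the $R_m$-algebra of endomorphisms of
$H^i(\Sh^{\tor}_{R_m},\omega^\kappa(-\tD))$ generated by the Hecke operators
$T_\fq$, $\fq\notin\tS$. There is a unique continuous two-dimensional
pseudo-representation $\Theta:G_{F,\tS}\to\TT$ such that
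\[
\Theta(\Frob_\fq)=T_\fq\qquad\text{for all }\fq\notin\tS.
\]
In particular, the eigenvalues of any Hecke eigenclass are the values at
Frobenius elements of a continuous two-dimensional pseudo-representation.
\end{maintheorem}

The proof is the same for every unramified $p$, including $p=2$.

\medskip

The problem is to find the given cohomology group, with its Hecke action, as a
subquotient of spaces of cusp forms of large weight. A d\'evissage is not
enough, since the conclusion of the theorem is not stable under extensions of
Hecke modules. In \cite{ERX} the sheaf $\omega^\kappa(-\tD)$ is resolved by
sums of line bundles on thickened Hasse strata, through an iteration of double
complexes of Koszul type. Their exactness comes from the transversality of the
partial Hasse invariants. In \cite{Box} and \cite{GK} one glues Hasse
invariants over the union of the strata of each codimension, and shows that
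lifts of the glued sections form a regular sequence. This rests on the
dimension formula for the strata and on the Cohen--Macaulay property. In both
methods, exactness is obtained by controlling the shape of every sheaf that
occurs.

We give up this control, and allow all coherent sheaves with a Hecke action on
the minimal compactification $X$. Write $\cF(n)$ for the twist of $\cF$ by the
$n$th power of the ample line bundle $\lambda$ of parallel weight two. We use
Hasse invariants only through the following pointwise statement (Proposition
\ref{p:hasse}): there are finitely many Hecke-stable closed subschemes
$Z_J\subset X_\FF$, with ideals $\cI_J$, carrying invariant sections $s_J$ of
positive powers of $\lambda$, such that \emph{at each point of $X_\FF$ some
$s_J$ is defined and non-zero}. For example, if $g=2$ and $p$ is inert, the
sections are the squares of
\[
h_1h_2\ \text{ on }X_\FF,\qquad
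b_1^{p+1}h_2^{p-1}\ \text{ on }V(h_1),\qquad
h_1^{p-1}b_2^{p+1}\ \text{ on }V(h_2),\qquad
b_1b_2\ \text{ on }V(h_1,h_2),
\]
in the notation of \ref{ss:partial}. For any coherent sheaf $\cF$ killed by a
power of $p$, lifts of powers of the $s_J$ define a map
\[
\cF\longrightarrow\bigoplus\nolimits_J(\cF/\cI_J^a\cF)(n).
\]
Our main observation (Lemma \ref{l:embed}) is that this map is injective for
large $a$: it is enough to check this at the finitely many associated points
of $\cF$, where it follows from Krull's intersection theorem. The target is
acyclic for large $n$. The cokernel may be badly behaved, but it is again a
coherent sheaf with a Hecke action, so we conclude by induction on the
cohomological degree. We never need to know whether the $Z_J$ are reduced,
smooth, or of the expected dimension. Neither the Kodaira--Spencer isomorphism
nor any gluing between strata is used.

The other ingredients are borrowed. The sections $h_\tau$ are due to Goren
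\cite{Gor}. The sections $b_\tau$, and the fact that one can reach a parallel
weight by combining the two kinds, are in \cite{ERX}; our $s_J$ are the
Hilbert case of the generalized Hasse invariants of \cite{Box} and \cite{GK}.
The lifting of $p$-power powers is used in \cite{ERX}, \cite{Box} and
\cite{GK}, and we follow \cite{Box} in shifting degrees by Serre vanishing on
the minimal compactification. Coverings by non-vanishing loci of invariant
sections are central to \cite{Sch} and \cite{PS}, where the sections are
defined on the whole space. Powers of the ideal of a stratum were used in
degree zero by Ghitza \cite{Ghi}. Like the earlier proofs, ours relies on the
theory of compactifications, on the vanishing of higher direct images of
cuspidal sheaves (\cite{AIP}, \cite{Lan}), and on the Galois representations
of classical eigenforms of regular weight.

Section 2 collects standard material and transfers the problem to $X$.
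Section 3 constructs the sections $s_J$. Section 4 contains the embedding
lemma and the proof of the theorem.

\section{Hilbert modular schemes and Hecke operators}

We fix an isomorphism $\overline{\QQ}_p\simeq\mathbb{C}$. Let $\Sigma$ be the
set of embeddings $\cO_F\to\cO$. As $p$ is unramified, $\Sigma$ is also the set
of homomorphisms $\cO_F\to\FF$, and the Frobenius $\sigma$ of $\FF$ permutes
it. Schemes are over $\cO$, and a ring in a subscript denotes base change.

\subsection{Compactifications and cuspidal sheaves}\label{ss:compact}

For the constructions recalled here see \cite{Rap}, \cite{Chai} and
\cite{Dim}. Let $\cM$ be the moduli scheme of polarized Hilbert--Blumenthal
abelian schemes with $\Gamma_{00}(N)$-level structure, the polarization module
running over prime-to-$p$ representatives of the narrow class group. Let $A$
be the universal abelian scheme. The finite group
$\Delta=\cO_F^{\times,+}/(\cO_{F,N}^\times)^2$ acts on $\cM$ by scaling the
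polarization, where $\cO_{F,N}^\times$ is the group of units congruent to $1$
modulo $N$. We take $N$ divisible enough for this action to be free. Dividing
$\cM$, a toroidal compactification $\cM^{\tor}$, and the minimal
compactification $\cM^*$ by $\Delta$, we get
\[
\Sh\subset\Sh^{\tor}\overset{\pi}{\longrightarrow}X.
\]
The scheme $X$ is normal, flat and projective over $\cO$. It is the union of
$\Sh$ and finitely many cusps, and the proper map $\pi$ is an isomorphism over
$\Sh$.

The action of $\cO_F$ splits $\cH^1_{\mathrm{dR}}(A/\cM)$ into rank two bundles
$\cH_\tau$, $\tau\in\Sigma$. Let $\omega_\tau\subset\cH_\tau$ be the line
subbundle given by the Hodge filtration, and let
$\epsilon_\tau=\bigwedge^2\cH_\tau$. These line bundles extend canonically to
$\cM^{\tor}$. A weight $\kappa=((k_\tau)_\tau,w)$ is \emph{paritious} if the
integers $k_\tau$ and $w$ all have the same parity, and \emph{regular} if
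moreover all $k_\tau\geq2$. For $\kappa$ paritious, the line bundle
\[
\omega^\kappa=\bigotimes\nolimits_\tau
\omega_\tau^{k_\tau}\otimes\epsilon_\tau^{(w-k_\tau)/2}
\]
is $\Delta$-equivariant. Its $\Delta$-invariant local sections vanishing along
the boundary form the sheaf $\omega^\kappa(-\tD)$ on $\Sh^{\tor}$. The bundle
$\omega^{(\mathbf{2},0)}$, which is isomorphic to the square of the Hodge line
bundle, is the pullback of an ample line bundle $\lambda$ on $X$. We write
$\cF(n)=\cF\otimes\lambda^n$ for a sheaf $\cF$ on $X$, and set
\[
\cS_\kappa=\pi_*\big(\omega^\kappa(-\tD)\big),\qquad\text{so that}\qquad
\cS_\kappa(n)=\cS_{\kappa+n(\mathbf{2},0)}.
\]

We quote the following vanishing theorem (\cite[\S3]{AIP}, \cite[\S7]{Lan}):
if $\cV$ is the sheaf on $\cM^{\tor}$ of sections of $\omega^\kappa$ vanishing
along the boundary, and $\dot\pi:\cM^{\tor}\to\cM^*$ is the natural map, then
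$R^i\dot\pi_*\cV=0$ for $i>0$. Since $p$ may divide the order of $\Delta$, we
spell out the passage to the quotient.

\begin{lemma}\label{l:vanish}
For $i>0$ we have $R^i\pi_*(\omega^\kappa(-\tD))=0$. Hence, for all $i\geq0$,
\begin{equation}\label{e:leray}
H^i(\Sh^{\tor},\omega^\kappa(-\tD))=H^i(X,\cS_\kappa),\qquad
H^i(\Sh^{\tor}_{R_m},\omega^\kappa(-\tD))=H^i(X,\cS_\kappa/\varpi^m).
\end{equation}
\end{lemma}

\begin{proof}
We may enlarge $\cO$ so that the cusps and their $q$-expansions are defined
over it. An element of $\Delta$ fixing a cusp of $\cM^*$ is the class of the
determinant of a matrix
$\left(\begin{smallmatrix}\alpha&*\\0&\delta\end{smallmatrix}\right)$ in the
automorphism group of the cusp, where $\alpha,\delta$ are units and
$(\alpha-1)(\delta-1)\equiv0\pmod N$ (\cite[\S3]{Dim}). This matrix multiplies
the cones, and the exponents of $q$-expansions, by the totally positive unit
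$(\alpha/\delta)^{\pm1}$. Consider cones and totally positive exponents up to
the action of the matrices of determinant one. An element of $\Delta$ which
fixes the class of a non-zero cone or of an exponent has a representative with
$\alpha=\delta$. Then $(\alpha-1)^2\equiv0$, so $\alpha^N\equiv1\pmod N$, and
the order of the element divides $N$. In particular it is prime to $p$.

Applied to cones, this shows that $\Delta$ acts on $\cM^{\tor}$ with
stabilizers of order prime to $p$. The quoted theorem therefore gives
$R^i\pi_*(\omega^\kappa(-\tD))=H^i(\Delta,\dot\pi_*\cV)$, where we view
$\dot\pi_*\cV$ as a sheaf on $X$. For $i>0$ this coherent sheaf is supported
on the cusps, so we may complete along them. The completion of $\dot\pi_*\cV$
is the module of cuspidal $q$-expansions. It is a product of $\cO$-modules
indexed by the pairs formed by a cusp and a class of totally positive
exponents. The group $\Delta$ permutes the factors with stabilizers of order
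prime to $p$, so its higher cohomology vanishes by Shapiro's lemma. Finally,
\eqref{e:leray} follows from the Leray spectral sequence and the flatness of
$\omega^\kappa(-\tD)$ over $\cO$.
\end{proof}

\subsection{Sheaves with a Hecke action}\label{ss:hecke}

For $\fq\notin\tS$, let $\Sh(\fq)$ be the Shimura variety with an additional
$\Gamma_0(\fq)$-level structure, and let $X_\fq$ be its minimal
compactification. The two degeneracy maps extend to finite morphisms
$\pi_1,\pi_2:X_\fq\to X$, under each of which the preimage of $\Sh$ is
$\Sh(\fq)$. The universal isogeny has degree prime to $p$ and induces an
isomorphism $\pi_2^*\lambda\simeq\pi_1^*\lambda$, which we use to identify
these two line bundles.

\begin{definition}
A closed subscheme $Z\subset X$ is \emph{stable} if
$\pi_1^{-1}(Z)=\pi_2^{-1}(Z)$ as schemes, for all $\fq$. A section
$s\in H^0(Z,\lambda^n)$ is then \emph{invariant} if $\pi_1^*s=\pi_2^*s$ for all
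$\fq$.

A \emph{Hecke sheaf} is a coherent sheaf $\cF$ on $X$ together with
$\cO_X$-linear maps $t_\fq:\pi_{1*}\pi_2^*\cF\to\cF$, $\fq\notin\tS$.
Morphisms are required to commute with the $t_\fq$. The operator $T_\fq$ on the
cohomology of $\cF$ is
\[
H^i(X,\cF)\longrightarrow H^i(X_\fq,\pi_2^*\cF)=H^i(X,\pi_{1*}\pi_2^*\cF)
\overset{t_\fq}{\longrightarrow}H^i(X,\cF).
\]
A \emph{Hecke module} is an $\cO$-module with endomorphisms $T_\fq$,
$\fq\notin\tS$. We do not need to assume that they commute.
\end{definition}

The basic example is $\cS_\kappa$. Recall that the usual operator $T_\fq$ is
defined on a toroidal compactification of $\Sh(\fq)$ to which both degeneracy
maps extend: one pulls back by the second map, applies the universal isogeny,
and takes $\mathrm{Nm}(\fq)^{-1}$ times the trace along the first map
(cf.\ \cite[\S2.2]{ERX}, \cite[\S8.1]{GK}). Let $\cS_{\kappa,\fq}$ be the
analogue of $\cS_\kappa$ on $X_\fq$. Pushing these maps of sheaves down to the
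minimal compactifications gives $\pi_2^*\cS_\kappa\to\cS_{\kappa,\fq}$ and
$\pi_{1*}\cS_{\kappa,\fq}\to\cS_\kappa$, and hence $t_\fq$. The identifications
\eqref{e:leray} respect $T_\fq$ by functoriality of the Leray edge maps. By the
projection formula, $\cS_\kappa(n)=\cS_{\kappa+n(\mathbf{2},0)}$ as Hecke
sheaves, the twist being defined as in part (2) of the next lemma.

\begin{lemma}\label{l:formal}
\begin{enumerate}
\item Finite direct sums of Hecke sheaves, and cokernels of morphisms between
them, are Hecke sheaves.
\item If $\cF$ is a Hecke sheaf and $Z$ is stable, then $\cF|_Z(n)$ is a Hecke
sheaf, and it is a quotient of the Hecke sheaf $\cF(n)$. Multiplication by an
invariant $s\in H^0(Z,\lambda^n)$ is a morphism of Hecke sheaves
$\cF\to\cF|_Z(n)$.
\item A short exact sequence of Hecke sheaves gives a long exact sequence of
Hecke modules.
\end{enumerate}
\end{lemma}

\begin{proof}
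(1) The functor $\pi_{1*}\pi_2^*$ is right exact, since $\pi_1$ is finite.

(2) Put $\cN=\lambda^n|_Z$. Then $\pi_2^*\cN=\pi_1^*\cN$, so the projection
formula for the finite map $\pi_1$ gives
$\pi_{1*}\pi_2^*(\cF\otimes\cN)=(\pi_{1*}\pi_2^*\cF)\otimes\cN$, and we use
$t_\fq\otimes1$. This construction is natural for the maps $\lambda^n\to\cN$
and $s:\cO_X\to\cN$, because the two pullbacks of each of them agree.

(3) Let $0\to\cF'\to\cF\to\cF''\to0$ be the sequence, and let $\cK$ be the
image of $\pi_2^*\cF'$ in $\pi_2^*\cF$. The sequence
$\cE=(0\to\cK\to\pi_2^*\cF\to\pi_2^*\cF''\to0)$ is exact. By finiteness,
$\pi_{1*}\cE$ and $\pi_{2*}\cE$ are exact and have the same long exact sequence
as $\cE$. Adjunction maps the given sequence to $\pi_{2*}\cE$, and $t_\fq$ maps
$\pi_{1*}\cE$ to the given sequence. The resulting endomorphism of the long
exact sequence is $T_\fq$ on each term.
\end{proof}

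\section{Hasse invariants of parallel weight}

\subsection{The sections $h_\tau$ and $b_\tau$}\label{ss:partial}

We work on $\cM_\FF$ and write $\tau'=\sigma^{-1}\circ\tau$. Frobenius and
Verschiebung give the conjugate filtration of de Rham cohomology
(cf.\ \cite[\S2.3]{Katz}), whose $\tau$-component is the exact sequence
\begin{equation}\label{e:conj}
0\longrightarrow(\cH_{\tau'}/\omega_{\tau'})^{p}\longrightarrow\cH_\tau
\overset{V}{\longrightarrow}\omega_{\tau'}^{p}\longrightarrow0.
\end{equation}
The partial Hasse invariant $h_\tau:\omega_\tau\to\omega_{\tau'}^p$ is the
restriction of $V$. On the zero scheme of $h_\tau$, the map $V$ induces a
surjection of line bundles
$b_\tau:\cH_\tau/\omega_\tau\to\omega_{\tau'}^p$, which is therefore an
isomorphism. (This is the second of the two definitions in
\cite[\S3.2]{ERX}.)

Put $\lambda_\tau=\omega_\tau^2\otimes\epsilon_\tau^{-1}$, so that
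$\lambda=\bigotimes_\tau\lambda_\tau$. We have
$\cH_\tau/\omega_\tau=\epsilon_\tau\otimes\omega_\tau^{-1}$, and the
determinant of \eqref{e:conj} identifies $\epsilon_\tau$ with
$\epsilon_{\tau'}^p$. Thus
\begin{equation}\label{e:weights}
h_\tau^2\ \text{ is a section of }\ \lambda_{\tau'}^p\otimes\lambda_\tau^{-1},
\qquad
b_\tau^2\ \text{ is a section of }\ \lambda_{\tau'}^p\otimes\lambda_\tau.
\end{equation}
These constructions do not involve the polarization. They are compatible with
$\cO_F$-linear isogenies of degree prime to $p$, since these induce
isomorphisms on $\cH_\tau$ respecting $\omega_\tau$ and \eqref{e:conj}.

\subsection{The sections $s_J$}

\begin{proposition}\label{p:hasse}
For each $J\subset\Sigma$ there are a stable closed subscheme
$Z_J\subset X_\FF$, an integer $d_J>0$, and an invariant section
$s_J\in H^0(Z_J,\lambda^{d_J})$, with the following property: for every point
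$x\in X_\FF$ there is a $J$ such that $x\in Z_J$ and $s_J(x)\neq0$.
\end{proposition}

\begin{proof}
Put $\iota_\tau=1$ for $\tau\in J$ and $\iota_\tau=-1$ otherwise. The affine
map
\[
(y_\tau)_\tau\longmapsto\big((1-\iota_{\tau'}y_{\tau'})/p\big)_\tau
\]
is a contraction of $\mathbb{R}^\Sigma$, is defined over $\QQ$, and preserves
$[0,1]^\Sigma$. Its unique fixed point is therefore rational and non-negative.
Clearing denominators, we get integers $n_\tau\geq0$ and $d_J>0$ with
$pn_{\sigma\circ\tau}+\iota_\tau n_\tau=d_J$ for all $\tau$. By
\eqref{e:weights}, this says that
\[
s_J=\prod_{\tau\notin J}h_\tau^{2n_\tau}\prod_{\tau\in J}b_\tau^{2n_\tau}
\]
is a section of $\lambda^{d_J}$ on the subscheme $Z_J$ defined by the $h_\tau$,
$\tau\in J$. By the last remarks of \ref{ss:partial}, the pair $(Z_J,s_J)$
descends to $\Sh_\FF$, and its two pullbacks to $\Sh(\fq)_\FF$ agree. For
$x\in\Sh_\FF$, the set $J=\{\tau:h_\tau(x)=0\}$ has the required property.

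It remains to consider the cusps. The section $s_\emptyset$ is a positive power
of the total Hasse invariant, whose $q$-expansions are non-zero constants
(cf.\ \cite{AG}). So it extends to $Z_\emptyset:=X_\FF$ and does not vanish at
any cusp. The extension is invariant because $\Sh(\fq)_\FF$ is schematically
dense in $X_{\fq,\FF}$, which has no embedded points as $X_\fq$ is normal. For
$J\neq\emptyset$, the scheme $Z_J$ is closed in the zero scheme of
$s_\emptyset$, so it is already closed in $X_\FF$.
\end{proof}

\section{Pseudo-representations attached to coherent cohomology}

\subsection{An embedding lemma}

We call a Hecke sheaf \emph{torsion} if it is killed by a power of $\varpi$.

\begin{lemma}\label{l:embed}
Let $\cF$ be a torsion Hecke sheaf. There are a Hecke sheaf $\cG$ which is a
quotient of $\cF^{\oplus2^g}$ and, for arbitrarily large $n$, an injective
morphism of Hecke sheaves $\cF\to\cG(n)$.
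\end{lemma}

\begin{proof}
For $x\in X$, let $\cF_x[\fm_x]$ be the submodule of $\cF_x$ killed by the
maximal ideal of $\cO_{X,x}$. It has finite length, and it is zero unless $x$
is one of the finitely many associated points of $\cF$. By Krull's
intersection theorem we can therefore choose $a\geq1$ such that
\begin{equation}\label{e:krull}
\cF_x[\fm_x]\cap\fm_x^a\cF_x=0\qquad\text{for all }x\in X.
\end{equation}
Let $\cI_J\subset\cO_X$ be the ideal of $Z_J$. The subscheme $Z_J^{(a)}$
defined by $\cI_J^a$ is stable, and we take
\[
\cG=\bigoplus\nolimits_{J\subset\Sigma}\cF/\cI_J^a\cF.
\]

If an ideal $I$ of a ring contains $p$, and $r\geq1$, then
$u\equiv v\pmod{I^r}$ implies $u^p\equiv v^p\pmod{I^{r+1}}$. Hence the
$p^{a-1}$th powers of local lifts of $s_J$ glue to a section $\tilde s_J$ on
$Z_J^{(a)}$. The same congruence on $X_\fq$ shows that $\tilde s_J$ is
invariant. So for any positive multiple $n$ of $p^{a-1}\prod_Jd_J$,
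multiplication by suitable powers of the $\tilde s_J$ is a morphism of Hecke
sheaves $\cF\to\cG(n)$.

Suppose that its kernel $\cK$ is non-zero, and let $x$ be an associated point
of $\cK$, so that $\cK_x[\fm_x]\neq0$. As $\cF$ is torsion, $x$ lies in
$X_\FF$. Choose $J$ with $x\in Z_J$ and $s_J(x)\neq0$. Multiplication by
$\tilde s_J$ is an isomorphism at $x$, so
$\cK_x\subset\cI_{J,x}^a\cF_x\subset\fm_x^a\cF_x$. This contradicts
\eqref{e:krull}.
\end{proof}

\subsection{Reduction to degree zero}

By Serre's theorem, a coherent sheaf on $X$ becomes acyclic, and a surjection
of coherent sheaves becomes surjective on global sections, after twisting by
any large enough power of $\lambda$.

\begin{theorem}\label{t:main}
Let $\cF$ be a torsion Hecke sheaf and let $i\geq0$. There are arbitrarily
large $n$ such that the Hecke module $H^i(X,\cF)$ is a subquotient of a finite
direct sum of copies of $H^0(X,\cF(n))$.
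\end{theorem}

\begin{proof}
We use induction on $i$, for all $\cF$ at once. For arbitrarily large $n$,
Lemma \ref{l:embed} gives an exact sequence of torsion Hecke sheaves
\[
0\longrightarrow\cF\longrightarrow\cG(n)\longrightarrow\cQ\longrightarrow0.
\]
Since $\cG$ does not depend on $n$, we may assume that $\cG(n)$ is acyclic and
that $H^0(X,\cG(n))$ is a quotient of $H^0(X,\cF(n))^{\oplus2^g}$. This settles
the case $i=0$.

If $i>0$, then $H^i(X,\cF)$ is a quotient of $H^{i-1}(X,\cQ)$. By induction
the latter is a subquotient of a finite sum of copies of $H^0(X,\cQ(n'))$, for
arbitrarily large $n'$. As $\cQ$ is a quotient of $\cF(n)^{\oplus2^g}$, the
module $H^0(X,\cQ(n'))$ is a quotient of $H^0(X,\cF(n+n'))^{\oplus2^g}$ once
$n'$ is large.
\end{proof}

\subsection{Pseudo-representations}

A \emph{two-dimensional pseudo-representation} of a group $G$ in a commutative
ring $B$ is a function $\Theta:G\to B$ such that $\Theta(1)=2$,
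$\Theta(xy)=\Theta(yx)$, and
\[
\Theta(x)\Theta(y)\Theta(z)+\Theta(xyz)+\Theta(xzy)
=\Theta(x)\Theta(yz)+\Theta(y)\Theta(xz)+\Theta(z)\Theta(xy)
\]
for all $x,y,z\in G$. These are the relations which define the universal ring
of \cite[\S4.1]{ERX}. They hold for the trace of a two-dimensional
representation.

Let $\kappa'$ be a regular weight. The finite free $\cO$-module
$H^0(X,\cS_{\kappa'})$ is a lattice in a space of classical Hilbert cusp forms,
and over $\overline{\QQ}_p$ this space has a basis of simultaneous eigenforms
$f$ for the $T_\fq$, $\fq\notin\tS$. By \cite{Car}, \cite{Tay} and \cite{BR},
for each such $f$ there is a continuous representation
$\rho_f:G_{F,\tS}\to GL_2(\overline{\QQ}_p)$ such that
$\operatorname{tr}\rho_f(\Frob_\fq)$ is the eigenvalue of $T_\fq$ on $f$, for
all $\fq\notin\tS$.

\begin{corollary}\label{c:final}
Let $\kappa$ be a paritious weight, and let $\TT$ be the $R_m$-algebra
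generated by the $T_\fq$, $\fq\notin\tS$, acting on
$H=H^i(\Sh^{\tor}_{R_m},\omega^\kappa(-\tD))$.
\begin{enumerate}
\item There is a unique continuous two-dimensional pseudo-representation
$\Theta:G_{F,\tS}\to\TT$ with $\Theta(\Frob_\fq)=T_\fq$ for all $\fq\notin\tS$.
\item If $c\in H$ is a Hecke eigenclass, with eigenvalues
$a_\fq\in R_m/\operatorname{Ann}(c)$, there is a continuous two-dimensional
pseudo-representation $\Theta_c:G_{F,\tS}\to R_m/\operatorname{Ann}(c)$ with
$\Theta_c(\Frob_\fq)=a_\fq$ for all $\fq\notin\tS$.
\end{enumerate}
\end{corollary}

The ring $R_m/\operatorname{Ann}(c)=\operatorname{End}_{R_m}(R_mc)$ is the one
in which the eigenvalues of $c$ are defined. It equals $R_m$ when $c$ generates
a free module.

\begin{proof}
By \eqref{e:leray} we have $H=H^i(X,\cF)$ for the torsion Hecke sheaf
$\cF=\cS_\kappa/\varpi^m$. Apply Theorem \ref{t:main}, taking $n$ so large that
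$\kappa'=\kappa+n(\mathbf{2},0)$ is regular and
$H^0(X,\cS_{\kappa'})\to H^0(X,\cF(n))$ is surjective. Then $H$ is a
subquotient of a sum of copies of $H^0(X,\cS_{\kappa'})$. So $\TT$ is a
quotient of the $\cO$-algebra $\TT'$ generated by the $T_\fq$ acting on
$H^0(X,\cS_{\kappa'})$.

A basis of eigenforms $f$ identifies the finite $\cO$-algebra $\TT'$ with a
compact, hence closed, subring of $\prod_f\overline{\QQ}_p$. The continuous
pseudo-representation $(\operatorname{tr}\rho_f)_f$ sends $\Frob_\fq$ to
$T_\fq$. Frobenius elements are dense in $G_{F,\tS}$ by Chebotarev's theorem,
so it takes all its values in $\TT'$. Its composition with $\TT'\to\TT$ is the
required $\Theta$, which is unique by the same density. For (2), compose
$\Theta$ with the homomorphism $\TT\to\operatorname{End}_{R_m}(R_mc)$.
\end{proof}

\begin{remark}
It is also shown in \cite[\S4.4]{ERX} that the cohomology is computed by a
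bounded complex of Hecke modules, each of which carries a
pseudo-representation. This follows from our argument as well. Applying Lemma
\ref{l:embed} to $\cS_\kappa/\varpi^m$ and to the successive cokernels, with
large $n$ at each step, we get a resolution $\cG^0\to\cG^1\to\cdots$ by acyclic
Hecke sheaves in which each $H^0(X,\cG^j)$ is a quotient of a sum of spaces of
cusp forms of regular weight over $\cO$. The canonical truncation of
$H^0(X,\cG^\bullet)$ in degrees at most $g$ is such a complex.
\end{remark}

\end{document}
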